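\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\free}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
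\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\coker}{coker}

\title[The McMullen and Alexander polynomials]{A short proof of the relation between the McMullen and Alexander polynomials of a free-by-cyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dowdall, Gupta and Taylor relating the McMullen and Alexander polynomials of a free-by-cyclic group. The polynomial identities come from factoring two boundary maps through one matrix. The accompanying results on stretch factors come from the case of equality in the triangle inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper reproves, by a shorter route, the theorem of Dowdall, Gupta and Taylor \cite{DGT} that compares two polynomial invariants of a free-by-cyclic group with fully irreducible monodromy.

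The model for their theorem comes from surfaces. A pseudo-Anosov map of an orientable surface attains its dilatation on homology exactly when its invariant foliations are orientable \cite{Thurston,BB}. In that situation McMullen found the Alexander polynomial of the mapping torus as a factor of the Teichm\"uller polynomial \cite[Theorem 7.1]{Mc00}, and Parlak identified the cofactor \cite{Parlak}. The results of \cite{DGT} carry this picture over to free groups.

We state four of those results under their original letters. The main one is Theorem D. (Theorem B of \cite{DGT}, which recasts Theorem A in terms of laminations, plays no role here.) No result of \cite{DGT} is used in our proofs.

\subsection{Orientable maps}
A \emph{graph map} $f\colon G\to G$ of a finite connected graph takes vertices to vertices and edges to nondegenerate edge paths, which may backtrack. Write $\lambda_f$ for the spectral radius of its transition matrix and $\rho_f$ for that of $f_*$ on $H_1(G;\R)$. For $s=\pm1$, the map is \emph{$s$--orientable} if the edges can be oriented so that each image $f(e)$ crosses all of its edges with sign $s$. We also say \emph{pos-} or \emph{neg-orientable}, and \emph{orientable} if either holds.

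\begin{thmA}
Let $f$ be a graph map with irreducible transition matrix and $\lambda_f>1$. Then $s\lambda_f$ is an eigenvalue of $f_*$ if and only if $f$ is $s$--orientable. If the transition matrix is primitive, then $\lambda_f=\rho_f$ if and only if $f$ is orientable.
\end{thmA}

In the primitive case, the hypothesis $\lambda_f>1$ (implicit in \cite{DGT}) excludes only the $1\times1$ matrix $(1)$.

\subsection{Splittings and their stretch factors}
Let $\varphi$ be a fully irreducible automorphism of a free group $\free$ of finite rank at least $2$, and put
\[
\Gamma=\free\ast_\varphi=\langle \free,t\mid t^{-1}gt=\varphi(g)\text{ for }g\in\free\rangle .
\]
The \emph{dual class} $u_0\colon\Gamma\to\Z$ kills $\free$ and sends $t$ to $1$. Let $\mc C\subset H^1(\Gamma;\R)$ be the component of the BNS-invariant that contains $u_0$.

Every primitive integral $u\in\mc C$ is the dual class of a splitting $\Gamma\cong\free'\ast_\phi$, where $\phi$ is an endomorphism of a finitely generated free group $\free'$ \cite[Theorem B]{DKL2}. We call $\phi$ a \emph{monodromy} of $u$. Let $\lambda(u)$ be the exponential growth rate of conjugacy classes under $\phi$, and let $\rho(u)$ be the spectral radius of $\phi_*$ on $H_1(\free';\R)$. Both $\lambda(u)$ and the nonzero eigenvalues of $\phi_*$ are independent of the choice of $\phi$, by \cite[Proposition 2.9]{DKL2} and Corollary~\ref{cor:spec} below. The class $u$ is \emph{$s$--orientable} if $\lambda(u)=\rho(u)$ and $s\lambda(u)$ is an eigenvalue of $\phi_*$.

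\begin{thmC}
The primitive integral classes $u\in\mc C$ with $\lambda(u)=\rho(u)$ are either all of them, or those in exactly one residue class mod $2$, or none of them.
\end{thmC}

\subsection{The relation between the polynomials}
Let $H=H_1(\Gamma;\Z)/\text{torsion}$, written multiplicatively, and let $\doteq$ denote equality up to a unit. An irreducible train track representative of $\varphi$ gives a folded mapping torus $X^\dagger$ with a semiflow \cite{DKL1}. Three elements of $\Z[H]$ are then defined: the Alexander polynomial $\Delta_\Gamma$, the McMullen polynomial $\mf m$ of \cite{DKL2}, and the \emph{vertex polynomial} $\mf p=\prod_i(1-c_i)$, where the $c_i\in H$ are the classes of the closed orbits through vertices. To treat all ranks together, set
\[
r=1\ \text{ if }\operatorname{rank}H\ge2,\qquad\qquad r=1-z\ \text{ if }H=\langle z\rangle .
\]
A homomorphism $\epsilon\colon H\to\{\pm1\}$ defines a ring involution $\iota_\epsilon$ of $\Z[H]$ by $h\mapsto\epsilon(h)h$.

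\begin{thmD}
Let $f$ be an irreducible train track representative of the fully irreducible automorphism $\varphi$.
\begin{enumerate}
\item If $f$ is pos-orientable, then $r\cdot\mf m\doteq\Delta_\Gamma\cdot\mf p$.
\item If $f$ is neg-orientable, then $r\cdot\iota_\epsilon(\mf m)\doteq\Delta_\Gamma\cdot\mf p$, where $\epsilon=(-1)^{u_0}$.
\item In all cases, $r\cdot\mf m\doteq\Delta_\Gamma\cdot\mf p \pmod 2$.
\end{enumerate}
Moreover, the identity in $(1)$ holds whenever $\mc C$ contains a pos-orientable class. The identity in $(2)$ holds with $\epsilon=(-1)^u$ for any neg-orientable class $u\in\mc C$, and this $\epsilon$ depends only on $\mc C$.
\end{thmD}

\subsection{The determinant formula}
The Alexander polynomial enters through the next result, which concerns an arbitrary graph map $f\colon G\to G$. Here $\Gamma$ is the fundamental group of the mapping torus of $f$. The matrices $\bM$ and $\bP$ describe the time-one map of the semiflow on the $1$--chains and $0$--chains of the preimage of $G$ in the universal free abelian cover (see \S\ref{sec:cover}).

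\begin{thmE}
For every graph map, $\Delta_\Gamma\cdot\det(I-\bP)\doteq r\cdot\det(I-\bM)$.
\end{thmE}

\subsection{The method and earlier work}
Our proof rests on two observations.

The first is that both boundary maps of the covered mapping torus factor through the single matrix $N=(I-\bP)^{-1}B$, where $B$ is the boundary map of the covered graph. The maximal minors of each boundary map are therefore the minors of $N$ times a determinant. This gives Theorem E, and items (1)--(3) of Theorem D follow at once. It replaces the maximal tree, the row relations and the induction in \cite[\S\S4.6--4.8]{DGT}, and no separate computation over $\Z/2$ as in \cite[\S6.3]{DGT} is needed.

Theorem E can also be derived from the theory of Reidemeister torsion, by combining the torsion formula for mapping tori \cite{Milnor,Fried} with Turaev's theorem expressing torsion through orders of homology modules \cite{Turaev}. For roses, see the Fox calculus computation in \cite[\S3]{FK}. Our argument uses none of this theory. The underlying proportionality of complementary minors is classical \cite{BE}, and a special case appears in \cite[\S4.8]{DGT}. Writing one matrix as both a left and a right fraction is a standard device of linear systems theory \cite[Chapter 6]{Kailath}.

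The second observation is that the orientability of \emph{every} class in $\mc C$ can be read from the signs of the cycles in the transition graph of the one map $f$. The tool is Wielandt's equality argument \cite{Wielandt}, which also proves Theorem A. We thereby avoid the edge double of \cite[\S2]{DGT}, the analysis of the support of $\mf m$ in \cite[\S5.3]{DGT}, and the need to know that the other monodromies have primitive train track representatives.

Transition graphs labeled by homology classes come from \cite{AHR,Hadari}. Our Lemma~\ref{lem:generate} is the homological form of a $\pi_1$--surjectivity lemma in \cite[\S5.3]{DGT}, whose proof also uses Whitehead graphs. The orientation class of \S\ref{sec:relating} is that of \cite[\S6.2]{DGT} with a different definition, modeled on Parlak's edge-orientation homomorphism \cite{Parlak}.

\section{Signed cycles and stretch factors}\label{sec:cycles}

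\subsection{Weighted directed graphs}
Consider a finite directed graph on $n$ vertices, with loops and multiple arcs allowed, whose arcs $a$ carry weights $w(a)$ in a commutative ring. Its \emph{matrix} $W$ has entries $W_{ji}=\sum_{a\colon i\to j}w(a)$. A \emph{cycle} $\gamma$ is a closed directed path. We write $|\gamma|$ for its length and $w(\gamma)$ for the product of its weights. Decomposing the permutations in the Leibniz formula into cycles gives
\begin{equation}\label{eq:cycles}
\det(yI-W)=\sum_{\{\gamma_1,\dots,\gamma_k\}}(-1)^k\,w(\gamma_1)\cdots w(\gamma_k)\,y^{\,n-|\gamma_1|-\dots-|\gamma_k|},
\end{equation}
where the sum runs over all sets of vertex-disjoint simple cycles, including the empty set.

We use the Perron--Frobenius theorem in the following form: the spectral radius of an irreducible non-negative matrix is an eigenvalue, and it has a positive left eigenvector.

\begin{lemma}[Wielandt]\label{lem:wielandt}
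Give the arcs of a strongly connected directed graph nonzero complex weights $w(a)$. Suppose that the matrix $W^+$ of the weights $|w(a)|$ has spectral radius at most $1$, and that $Wv=v$ with $v\ne0$. Then no entry of $v$ vanishes, and $w(a)v_i/v_j>0$ for every arc $a\colon i\to j$. In particular, $w(\gamma)>0$ for every cycle $\gamma$.
\end{lemma}

\begin{proof}
The triangle inequality gives $|v|\le W^+|v|$ entrywise. Take a positive row vector $\ell$ with $\ell W^+\le\ell$. Then $\ell\,(W^+|v|-|v|)\le0$, and so $W^+|v|=|v|$. Thus $v_i\neq0$ forces $v_j\ne0$ along each arc $i\to j$, and no entry vanishes. Equality in the triangle inequality now says that each term of $v_j=\sum_{a\colon i\to j}w(a)v_i$ is a positive multiple of $v_j$. For the last claim, multiply around $\gamma$.
\end{proof}

\subsection{Proof of Theorem A}
Let $f\colon G\to G$ be a graph map, let $V$ and $E$ be the sets of vertices and edges of $G$, and orient the edges. The \emph{transition graph} $D$ has vertex set $E$ and one arc $a\colon e\to e'$ for each time $f(e)$ crosses $e'$. Let $\sigma(a)=\pm1$ be the sign of the crossing. The weights $1$ give the transition matrix $A$, and the weights $\sigma(a)$ give the matrix $M$ of $f$ on $1$--chains. The sign $\sigma(\gamma)$ of a cycle does not depend on how the edges are oriented.

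\begin{proof}[Proof of Theorem A]
Put $\lambda=\lambda_f$. Since $f$ acts on $0$--chains through a self-map of the finite set $V$, its eigenvalues there have modulus at most $1$. An eigenvector of $M$ whose eigenvalue has modulus greater than $1$ therefore has zero boundary. So $M$ and $f_*$ have the same eigenvalues outside the closed unit disk. Also $|M|\le A$ entrywise, whence $\rho_f\le\lambda$.

If $f$ is $s$--orientable, then $M=sA$ for a suitable orientation. So $s\lambda$ is an eigenvalue of $f_*$, and $\rho_f=\lambda$.

Conversely, suppose that $Mv=\omega\lambda v$ with $v\neq0$ and $|\omega|=1$. Lemma~\ref{lem:wielandt} applies to the weights $\sigma(a)/(\omega\lambda)$, for which $W^+=A/\lambda$. If $\omega=s$ is real, take $v$ real and reorient the edges so that $v\ge0$. The lemma then gives $\sigma(a)=s$ for all $a$, so $f$ is $s$--orientable. In general the lemma gives $\omega^{|\gamma|}=\sigma(\gamma)=\pm1$ for every cycle. When $A$ is primitive there are cycles of two consecutive lengths, so $\omega$ must be real.
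\end{proof}

\section{The Alexander polynomial of a mapping torus}\label{sec:alex}

\subsection{Fitting ideals}
Let $X$ be a finite connected complex with fundamental group $\Gamma$, and let $\wt X$ be its universal free abelian cover. The deck group is $H$, and $R=\Z[H]$ is a unique factorization domain.

If an $R$--module $Q$ is presented on $n$ generators, then $\Fit_i(Q)$ is the ideal generated by the $(n-i)\times(n-i)$ minors of the presentation matrix. It does not depend on the presentation \cite[\S20.2]{Eisenbud}. In particular,
\[
\Fit_{i+k}(Q\oplus R^k)=\Fit_i(Q)\qquad\text{and}\qquad\Fit_0(R/\mf a)=\mf a .
\]
Let $\wt x_0$ be the full preimage of a vertex of $X$. The \emph{Alexander ideal} is $\mc E=\Fit_1H_1(\wt X,\wt x_0)$, and $\Delta_\Gamma=\gcd\mc E$. These depend only on $\Gamma$ \cite[\S2]{Mc02}.

The augmentation ideal $\mc A\subset R$ is generated by the elements $1-t_j$, where $\{t_j\}$ is a basis of $H$. They are pairwise non-associate primes, so $\gcd\mc A\doteq r$.

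For $\mf q=\sum a_hh\in R$ and an integral class $u$, the \emph{specialization} of $\mf q$ is $\mf q^u(x)=\sum a_hx^{u(h)}$. Matrices are specialized entrywise.

\subsection{The covered mapping torus}\label{sec:cover}
Now let $X=G\times[0,1]/(y,1)\sim(f(y),0)$ be the mapping torus of a graph map, with its upward semiflow and dual class $u_0$. Let $\wt G\subset\wt X$ be the full preimage of $G$. Flowing for time one gives an $H$--equivariant map $F\colon\wt G\to\wt G$, and $\wt X$ is the mapping torus of $F$. The projection $X\to\R/\Z$ lifts to a height function on $\wt X$, which $F$ raises by $1$.

Choose lifts $\wt v$ and $\wt e$ of the vertices and edges of $G$ at height $0$. They are $R$--bases of $C_0(\wt G)$ and $C_1(\wt G)$. Let $\bP$ and $\bM$ be the matrices of $F$ on these modules, and let $B$ be the matrix of the boundary map of $\wt G$. Since $F$ is a chain map,
\begin{equation}\label{eq:chain}
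B\bM=\bP B .
\end{equation}
(In the notation of \cite{DGT}, $\bM=z^{-1}\wt M$ and $\bP=z^{-1}\wt P$. So our Theorem E is the formula stated there.)

An arc $a\colon e\to e'$ of $D$ records a crossing of $F(\wt e)$ over a translate $h(a)\wt e'$. This defines a label $h(a)\in H$ with $u_0(h(a))=1$. Then
\begin{equation}\label{eq:weights}
\bM\text{ is the matrix of the weights }\sigma(a)h(a),\qquad \bA:=\text{the matrix of the weights }h(a).
\end{equation}

Likewise, $\bP$ is the matrix of the directed graph on $V$ with arcs $v\to f(v)$ and weights $h_v$, where $F(\wt v)=h_v\wt{f(v)}$. The simple cycles of this graph are the periodic orbits of $f$ on $V$. They are pairwise disjoint, and their weights are the classes $c_i$ of the closed orbits through vertices. By \eqref{eq:cycles},
\begin{equation}\label{eq:vertex}
\det(I-\bP)=\prod_i(1-c_i)=\mf p .
\end{equation}
This is nonzero because $u_0(c_i)>0$.

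\subsection{Proof of Theorem E}
We prove the stronger identity of ideals
\begin{equation}\label{eq:ideals}
\det(I-\bP)\cdot\mc E=\det(I-\bM)\cdot\mc A .
\end{equation}
Theorem E follows by taking greatest common divisors.

\begin{proof}[Proof of \eqref{eq:ideals}]
Besides the cells of $\wt G$, the complex $\wt X$ has a vertical edge above each vertex of $\wt G$ and a $2$--cell above each edge. Its chain complex is $R^E\to R^E\oplus R^V\to R^V$, with
\[
\partial_2=\begin{pmatrix}I-\bM\\ B\end{pmatrix},\qquad
\partial_1=\begin{pmatrix}B&\ \bP-I\end{pmatrix}.
\]

The maximal minors of $\partial_1$ generate $\Fit_0H_0(\wt X)=\Fit_0(R/\mc A)=\mc A$. For $\partial_2$, let $\wt V$ be the vertex set of $\wt X$, so that $\coker\partial_2=H_1(\wt X,\wt V)$. The exact sequence
\[
0\to H_1(\wt X,\wt x_0)\to H_1(\wt X,\wt V)\to H_0(\wt V,\wt x_0)\to0
\]
splits, since its last term is free of rank $|V|-1$. Hence $\mc E=\Fit_{|V|}(\coker\partial_2)$, which is the ideal generated by the maximal minors of $\partial_2$.

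Over the fraction field of $R$, put $N=(I-\bP)^{-1}B$. By \eqref{eq:chain} we have $N(I-\bM)=B$, and so
\[
\partial_2=\begin{pmatrix}I\\ N\end{pmatrix}(I-\bM),\qquad
\partial_1=(I-\bP)\begin{pmatrix}N&\ -I\end{pmatrix}.
\]
Expand along the identity blocks. Up to sign, the maximal minors of each of the two block matrices are exactly the minors of $N$ of all sizes, including the empty minor $1$. Let $J$ be the $R$--module that these minors span. Then
\[
\mc E=\det(I-\bM)\cdot J\qquad\text{and}\qquad\mc A=\det(I-\bP)\cdot J,
\]
which gives \eqref{eq:ideals}.
\end{proof}

\begin{corollary}\label{cor:spec}
If $\phi\colon\free'\to\free'$ is a monodromy of the class $u$, then
\[
(1-x)\,\Delta_\Gamma^u(x)\doteq r^u(x)\det(I-x\phi_*).
\]
\end{corollary}

\begin{proof}
Represent $\phi$ by a graph map of a rose, using a backtracking path for any trivial word. Its mapping torus has fundamental group $\Gamma$ and dual class $u$. For this map, $\bP$ specializes to the $1\times1$ matrix $x$ and $\bM$ specializes to $x\phi_*$. Apply Theorem E.
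\end{proof}

\section{The McMullen polynomial and closed orbits}\label{sec:mcmullen}

From now on, $f\colon G\to G$ is an irreducible train track representative of the fully irreducible automorphism $\varphi$. Such a map exists by \cite{BH}. Its transition graph $D$ is strongly connected.

\subsection{Background}
A turn of $G$ is \emph{taken} if some path $f^n(e)$ crosses it. The \emph{Whitehead graph} at a vertex has the directions there as its vertices and the taken turns as its edges. The following is standard \cite[Lemma 2.4 and Proposition 4.1]{Kapovich}. (The valence convention in that paper is not used in the proof.)

\begin{fact}\label{fact:wh}
The map $f$ is expanding, and all of its Whitehead graphs are connected.
\end{fact}

By its construction in \cite{DKL1}, the folded mapping torus $X^\dagger$ receives a flow-equivariant homotopy equivalence from $X$. It contains $G$ as a cross section with return map $f$, and each of its vertices flows into a vertex of $G$. So the vertex polynomial of $X^\dagger$ is the polynomial \eqref{eq:vertex}, and we may work in $X$ throughout.

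All that we need about $\mf m$ and $\mc C$ is contained in the next statement. As in \cite{DGT}, our convention for $\mf m$ differs from that of \cite{DKL2} by the substitution $h\mapsto h^{-1}$.

\begin{theorem}[{\cite[Meta-Theorem I and Theorems B--D]{DKL2}}]\label{thm:DKL}
\leavevmode
\begin{enumerate}
\item $\mf m\doteq\det(I-\bA)$.
\item $\mc C$ is an open cone, and its classes are positive on all closed orbits of the semiflow.
\item For primitive integral $u\in\mc C$, we have $\mf m^u(x)\doteq\det(I-xA_u)$, where $A_u$ is an irreducible non-negative matrix with spectral radius $\lambda(u)>1$.
\end{enumerate}
\end{theorem}

Item (3) is used only in this form: $1/\lambda(u)$ is a root of $\mf m^u$, and no nonzero root has smaller modulus.

\subsection{The classes of cycles}
Let $\gamma$ be a cycle of $D$ of length $n$, based at $e$. Then $F^n$ maps a subinterval of $\wt e$ onto $h(\gamma)\wt e$. By the intermediate value theorem, $F^n(y)=h(\gamma)y$ for some $y\in\wt e$. So $h(\gamma)$ is the class of a closed orbit, possibly traversed several times, and
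\begin{equation}\label{eq:positive}
u(h(\gamma))>0\qquad\text{for all }u\in\mc C .
\end{equation}

\begin{lemma}\label{lem:generate}
The classes $h(\gamma)$ of the cycles of $D$ generate $H$.
\end{lemma}

\begin{proof}
Let $L$ be the subgroup that they generate. Fix $e_0\in E$. For each $e\in E$, let $g_e\in H/L$ be the product of the labels along a directed path from $e_0$ to $e$. Any two such paths are closed up by the same return path, so $g_e$ is well defined. It follows that $g_{e'}=g_eh(a)$ for each arc $a\colon e\to e'$.

For $k\in H$, give the edge $k\wt e$ of $\wt G$ the color $kg_e^{-1}\in H/L$. Every edge $kh(a)\wt e'$ crossed by $F(k\wt e)$ then has this same color. Any lift of a taken turn is crossed by the $F^n$--image of an edge of $\wt G$, so its two edges have the same color. By Fact~\ref{fact:wh}, all edges at a vertex of $\wt G$ have the same color.

Color is thus constant on components of $\wt G$ and preserved by $F$. The mapping torus $\wt X$ of $F$ is connected, so only one color occurs. But the translates of a single edge realize every color in $H/L$. Hence $L=H$.
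\end{proof}

\section{Comparing the polynomials}\label{sec:relating}

\subsection{The three identities}
By Theorem~\ref{thm:DKL}(1), Theorem E and \eqref{eq:vertex},
\begin{equation}\label{eq:two}
\mf m\doteq\det(I-\bA)\qquad\text{and}\qquad\Delta_\Gamma\cdot\mf p\doteq r\cdot\det(I-\bM).
\end{equation}

\begin{proof}[Proof of items $(1)$--$(3)$ of Theorem D]
If $f$ is $s$--orientable, orient the edges so that $\sigma(a)=s$ for all $a$, and put $\epsilon=s^{u_0}$. Since $u_0(h(a))=1$, the involution $\iota_\epsilon$ sends $h(a)$ to $\sigma(a)h(a)$. So $\iota_\epsilon(\bA)=\bM$ by \eqref{eq:weights}, and \eqref{eq:two} gives (1) and (2). For any $f$ we have $\bA\equiv\bM\pmod2$, and \eqref{eq:two} gives (3).
\end{proof}

\subsection{The other classes of the cone}

\begin{definition}
An \emph{orientation class} is a homomorphism $\epsilon\colon H\to\{\pm1\}$ such that $\epsilon(h(\gamma))=\sigma(\gamma)$ for every cycle $\gamma$ of $D$.
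\end{definition}

By Lemma~\ref{lem:generate}, there is at most one orientation class. The next theorem contains the rest of Theorem D, together with a converse.

\begin{theorem}\label{thm:cone}
For a primitive integral class $u\in\mc C$ and $s=\pm1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $u$ is $s$--orientable;
\item[(b)] $s^u$ is the orientation class;
\item[(c)] $r\cdot\iota_{s^u}(\mf m)\doteq\Delta_\Gamma\cdot\mf p$.
\end{enumerate}
Furthermore, if $\lambda(u)=\rho(u)$, then these conditions hold for $s=1$ or for $s=-1$.
\end{theorem}

\begin{proof}
Let $\phi$ be a monodromy of $u$, and put $\lambda=\lambda(u)>1$. Specialize \eqref{eq:two} at $u$ and compare with Corollary~\ref{cor:spec} to get
\[
(1-x)\det(I-\bM^u(x))\doteq\mf p^u(x)\det(I-x\phi_*).
\]
Since $u(c_i)>0$, the roots of $\mf p^u$ lie on the unit circle. So for $0<|x|<1$,
\begin{equation}\label{eq:roots}
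\det(I-\bM^u(x))=0\quad\Longleftrightarrow\quad 1/x\text{ is an eigenvalue of }\phi_* .
\end{equation}

(b)$\Rightarrow$(c). The weights defining $\iota_{s^u}(\bA)$ and $\bM$ have the same product around each cycle. Hence $\iota_{s^u}\det(I-\bA)=\det(I-\bM)$ by \eqref{eq:cycles}. Now apply \eqref{eq:two}.

(c)$\Rightarrow$(a). By \eqref{eq:two} we have $\det(I-\bM)\doteq\iota_{s^u}(\mf m)$, which specializes to $\det(I-\bM^u(x))\doteq\mf m^u(sx)$. By Theorem~\ref{thm:DKL}(3) and \eqref{eq:roots}, the number $s\lambda$ is an eigenvalue of $\phi_*$, and no eigenvalue has larger modulus.

To prove (a)$\Rightarrow$(b) and the last assertion, suppose that $\omega\lambda$ is an eigenvalue of $\phi_*$ with $|\omega|=1$. It suffices to show that $\omega=\pm1$ and that $\omega^u$ is the orientation class.

For $x>0$, the matrix $\bA^u(x)$ is non-negative and irreducible, and its spectral radius is continuous in $x$. This radius tends to $0$ as $x\to0$, because the characteristic polynomial tends to $y^{|E|}$ by \eqref{eq:cycles} and \eqref{eq:positive}. It never equals $1$ on the interval $(0,1/\lambda)$, because it is an eigenvalue and $\det(I-\bA^u(x))\doteq\mf m^u(x)$ has no root there. So the spectral radius of $\bA^u(1/\lambda)$ is at most $1$.

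Now give $D$ the weights $w(a)=\sigma(a)(\omega\lambda)^{-u(h(a))}$. Then $W^+=\bA^u(1/\lambda)$, and $W=\bM^u(1/(\omega\lambda))$ has a nonzero fixed vector by \eqref{eq:roots}. Lemma~\ref{lem:wielandt} gives $w(\gamma)>0$, that is,
\[
\omega^{u(h(\gamma))}=\sigma(\gamma)\qquad\text{for every cycle }\gamma .
\]
The integers $u(h(\gamma))$ generate $\Z$, by Lemma~\ref{lem:generate} and the primitivity of $u$. Therefore $\omega=\pm1$, and $\omega^u$ is the orientation class.
\end{proof}

\begin{proof}[End of the proof of Theorem D]
The identities for an orientable class $u\in\mc C$ are the implication (a)$\Rightarrow$(c). By (a)$\Rightarrow$(b), the homomorphism $(-1)^u$ is the same for all neg-orientable $u\in\mc C$. Whether $u$ is neg-orientable depends only on $\Gamma$ and $u$, so this homomorphism depends only on $\mc C$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem~\ref{thm:cone}, we have $\lambda(u)=\rho(u)$ exactly when the trivial homomorphism or $(-1)^u$ is the orientation class. If there is no orientation class, no $u$ qualifies. If the orientation class is trivial, every $u$ is pos-orientable.

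If the orientation class $\epsilon$ is nontrivial, then $u$ qualifies exactly when $(-1)^u=\epsilon$, and it is then neg-orientable. This condition describes one residue class mod $2$. To see that such $u$ exist, choose an integral class $\zeta$ with $(-1)^\zeta=\epsilon$. For large $n$, the class $\zeta+2nu_0$ lies in the open cone $\mc C$. It is nonzero mod $2$, so it is a positive odd multiple of a primitive class $u\in\mc C$, and $(-1)^u=\epsilon$.
\end{proof}

\begin{remark}
Let $g$ be any expanding irreducible train track map that induces a monodromy of $u$, such as the return map to a compatible cross section dual to $u$. Then $\lambda_g=\lambda(u)$ by \cite[Proposition 2.2]{DKL2}. By Theorem A, $g$ is $s$--orientable if and only if $u$ is. So Theorems D and~\ref{thm:cone} apply equally with the hypothesis placed on $g$.
\end{remark}

\section{An example}

Consider the neg-orientable map $a\mapsto\bar b\bar a$, $b\mapsto\bar c\bar a\bar a$, $c\mapsto\bar b$ of the three-petal rose, taken from \cite[Example 7.2]{DGT}. Here $H=\langle t\rangle$ with $u_0(t)=1$, and every arc of $D$ has label $t$ and sign $-1$. The simple cycles are a loop at $a$, two cycles $a\to b\to a$, and one cycle $b\to c\to b$. Only the first and the last are disjoint. By \eqref{eq:cycles},
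\[
\mf m\doteq1-t-3t^2+t^3,\qquad\det(I-\bM)=1+t-3t^2-t^3 .
\]
Since $\mf p=1-t\doteq r$, Theorem E gives $\Delta_\Gamma\doteq1+t-3t^2-t^3$. This is $\iota_\epsilon(\mf m)$ for $\epsilon(t)=-1$, as Theorem D predicts. The example also shows that in rank one the factor $r$ must stay outside the involution, since $\iota_\epsilon(1-t)=1+t$.

\begin{thebibliography}{DKL17}

\bibitem[AHR15]{AHR} Y.~Algom-Kfir, E.~Hironaka and K.~Rafi, \emph{Digraphs and cycle polynomials for free-by-cyclic groups}, Geom. Topol. \textbf{19} (2015).

\bibitem[BB07]{BB} G.~Band and P.~Boyland, \emph{The Burau estimate for the entropy of a braid}, Algebr. Geom. Topol. \textbf{7} (2007).

\bibitem[BE74]{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Some structure theorems for finite free resolutions}, Adv. Math. \textbf{12} (1974).

\bibitem[BH92]{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992).

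\bibitem[DGT22]{DGT} S.~Dowdall, R.~Gupta and S.~J.~Taylor, \emph{Orientable maps and polynomial invariants of free-by-cyclic groups}, arXiv:2203.12134.

\bibitem[DKL15]{DKL1} S.~Dowdall, I.~Kapovich and C.~J.~Leininger, \emph{Dynamics on free-by-cyclic groups}, Geom. Topol. \textbf{19} (2015).

\bibitem[DKL17]{DKL2} S.~Dowdall, I.~Kapovich and C.~J.~Leininger, \emph{McMullen polynomials and Lipschitz flows for free-by-cyclic groups}, J. Eur. Math. Soc. \textbf{19} (2017); arXiv:1310.7481.

\bibitem[Eis95]{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[FK18]{FK} F.~Funke and D.~Kielak, \emph{Alexander and Thurston norms, and the Bieri--Neumann--Strebel invariants for free-by-cyclic groups}, Geom. Topol. \textbf{22} (2018).

\bibitem[Fri83]{Fried} D.~Fried, \emph{Homological identities for closed orbits}, Invent. Math. \textbf{71} (1983).

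\bibitem[Had17]{Hadari} A.~Hadari, \emph{Homological eigenvalues of lifts of pseudo-Anosov mapping classes to finite covers}, arXiv:1712.01416.

\bibitem[Kai80]{Kailath} T.~Kailath, \emph{Linear systems}, Prentice-Hall, 1980.

\bibitem[Kap14]{Kapovich} I.~Kapovich, \emph{Algorithmic detectability of iwip automorphisms}, Bull. Lond. Math. Soc. \textbf{46} (2014); arXiv:1209.3732.

\bibitem[McM00]{Mc00} C.~T.~McMullen, \emph{Polynomial invariants for fibered $3$--manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000).

\bibitem[McM02]{Mc02} C.~T.~McMullen, \emph{The Alexander polynomial of a $3$--manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem[Mil68]{Milnor} J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968.

\bibitem[Par21]{Parlak} A.~Parlak, \emph{The taut polynomial and the Alexander polynomial}, arXiv:2101.12162.

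\bibitem[Thu88]{Thurston} W.~P.~Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988).

\bibitem[Tur86]{Turaev} V.~G.~Turaev, \emph{Reidemeister torsion in knot theory}, Russian Math. Surveys \textbf{41} (1986).

\bibitem[Wie50]{Wielandt} H.~Wielandt, \emph{Unzerlegbare, nicht negative Matrizen}, Math. Z. \textbf{52} (1950).

\end{thebibliography}

\end{document}
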